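\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\title[Graded extensions via a universal property]{Graded extensions of generalized Haagerup categories via a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L37; Secondary 18M20}
\keywords{fusion categories, graded extensions, Cuntz algebras, free products}

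\begin{document}

\begin{abstract}
We give a short proof of a theorem of Grossman, Izumi and Snyder, which classifies certain $\Z_2$-graded extensions of generalized Haagerup categories by polynomial equations and realizes them on a factor completion of $\cO_{n+1}*\cO_{n+1}*C^*(\mathbb{F}_3)$. After a change of generators, this algebra is the free object on two unitaries among C$^*$-algebras satisfying Izumi's relations. Its universal property gives both the existence and the uniqueness of the extensions.
\end{abstract}

\maketitle

\section{Introduction}

A generalized Haagerup category for a finite abelian group $G$ is a unitary fusion category with simple objects $\alpha_g$ and $\alpha_g\rho$, $g\in G$, obeying
\[
\alpha_g\alpha_h\cong\alpha_{g+h},\qquad \alpha_g\rho\cong\rho\alpha_{-g},\qquad \rho^2\cong 1\oplus\bigoplus_{g\in G}\alpha_g\rho,
\]
for which two cohomological invariants vanish. The model example, with $G=\Z_3$, is an even part of the Haagerup subfactor. Izumi described all of these categories by structure constants, which define endomorphisms of a Cuntz algebra \cite{Izu18}. Fusion categories with these fusion rules are now known for all odd cyclic groups \cite{GSY26,Hua26}.

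When $|G|$ is even, an outer automorphism can fix the invertible objects and move $\rho$ to $\alpha_p\rho$ with $p\notin 2G$. One may then try to adjoin an invertible object $\beta$ that implements it. The general theory of such graded extensions is due to Etingof, Nikshych and Ostrik \cite{ENO10} and to Galindo \cite{Gal11}. In the present case Grossman, Izumi and Snyder obtained an explicit answer \cite[Theorem 1.1]{GIS22}, and our purpose is to prove it more simply.

\begin{theorem}\label{main}
Let $\cC$ be a generalized Haagerup category for a group of order $n$. Consider the unitary $\Z_2$-extensions of $\cC$ by an outer automorphism that is trivial on the subcategory of invertible objects. Up to equivalence, they correspond to the solutions of an explicit polynomial system modulo an explicit equivalence relation. Each of them is realized by explicit endomorphisms of a factor completion of $\cO_{n+1}*\cO_{n+1}*C^*(\mathbb{F}_3)$.
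\end{theorem}

The precise form consists of Theorems \ref{constraints}, \ref{reconstruction}, \ref{equivalence} and \ref{completion}.

The proof in \cite{GIS22} starts from unitaries $u\in(\alpha_p\rho\beta,\beta\rho)$ and $v\in(\alpha_{p+z},\beta^2)$. It expands $\rho^2(u)$ and $\rho^2(v)$, and reduces the resulting multiple sums using the symmetry and orthogonality relations among the structure constants. The same calculations are needed again on the free product. Equivalence is treated with Popa's uniqueness theorem, and for the factor completion the reader is referred to an analogous argument in the appendix of \cite{Izu18}.

Our main step is to use $u,\rho(u),v,\rho(v)$ as free generators over a single Cuntz algebra. The algebra is unchanged, but it now has an evident universal property, and the relations for $\rho^2(u)$ and $\rho^2(v)$ become definitions. The automorphism $\beta$ is the universal map to a twisted copy of the same structure. The polynomial equations say that the twist preserves the structure constants, and that $\beta^2$ has the right values on generators. Both conditions are read off term by term, so no identity among Izumi's constants $A_g(h,k)$ is needed. The universal property also replaces Popa's theorem. The factor completion is then constructed in full, without KMS states or free independence.

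Several ingredients come from earlier work. The extension data and the substitutions in Lemma \ref{change} are those of \cite{GIS22}. Lemma \ref{twist} is a case of the gauge and translation symmetries of \cite[Section 5]{Izu18}, and Lemma \ref{free} is modeled on the free product method in the appendix of that paper. Viewing an extension as an autoequivalence together with a trivialization of its square follows \cite{Gal11}. The factor completion combines a form of Fell's absorption principle, using the half-braiding of the Longo--Rehren construction \cite{Izu00}, with a compact perturbation argument of the kind used by Choi for $C^*(\mathbb{F}_2)$ \cite{Cho80}.

Two points in \cite{GIS22} need adjustment. First, $G$ may fail to act faithfully on the free product, and then the explicit formulas require additional generators (see the end of Section \ref{seccompletion}). Second, Theorems 3.1 and 3.2 of \cite{GIS22} are also asserted for degenerate categories, which lie outside Theorem \ref{main}. There each needs an extra hypothesis, which we determine.

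Section 2 fixes the setting. Section 3 contains the classification, Section 4 the factor completion, and Section 5 the degenerate case.

\section{Background}

\subsection{Categories of endomorphisms}\label{secend}

The unital endomorphisms of a unital C$^*$-algebra $B$ form a strict C$^*$-tensor category under composition, with
\[
(\sigma,\tau)=\{T\in B: T\sigma(x)=\tau(x)T \text{ for all } x\},\quad 1_\sigma\otimes T=\sigma(T),\quad T\otimes 1_\sigma=T .
\]
For a type III factor $M$, the normal endomorphisms of finite index form the full subcategory $\End_0(M)$. All tensor functors are unitary, and all free products are full and unital.

A \emph{Cuntz family} is a finite family of isometries whose range projections sum to $1$. Suppose that $\tau=\sum_i T_i\sigma_i(\cdot)T_i^*$ and $\tau'=\sum_j T'_j\sigma'_j(\cdot)T_j'^*$ for Cuntz families $(T_i)$ and $(T'_j)$, where the $\sigma_i,\sigma'_j$ come from a list of irreducible endomorphisms with no nonzero intertwiners between distinct members. Then
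\begin{equation}\label{basis}
\{T'_jT_i^*:\sigma_i=\sigma'_j\}\ \text{ is a basis of }(\tau,\tau'),
\end{equation}
since $T_j'^*XT_i\in(\sigma_i,\sigma'_j)$ for $X\in(\tau,\tau')$.

We use three standard general facts, in which $G$ is a finite group and $M$ is a type III factor.
\begin{enumerate}
\item[(F1)] If $M$ is hyperfinite, every unitary fusion category has a fully faithful tensor functor to $\End_0(M)$ (\cite{HY00}; see \cite[Theorem 2.1]{Izu17}).
\item[(F2)] The unitary $2$-cocycle of an outer cocycle action of $G$ on $M$ can be removed by an inner perturbation. For an outer action $\alpha$, every unitary $1$-cocycle has the form $y^*\alpha_g(y)$ with $y$ unitary \cite{CT77,Sut80}.
\item[(F3)] If $G$ acts outerly and $M$ has separable predual, every von Neumann algebra between $M^G$ and $M$ is $M^L$ for some subgroup $L$ \cite{ILP98}.
\end{enumerate}

\subsection{Generalized Haagerup categories}

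Fix a generalized Haagerup category $\cC$ with group $G$ and structure constants $(A,\epsilon,\eta)$. Put $n=|G|$, $d=(n+\sqrt{n^2+4})/2$ and $G_2=\{g:2g=0\}$. Recall that $\epsilon_h(g)=\pm1$ and $\epsilon_h(0)=1$.

\begin{definition}
A \emph{system} is a unital C$^*$-algebra with an action $\alpha$ of $G$, a unital endomorphism $\rho$, and a Cuntz family $\{s\}\cup\{t_g\}_{g\in G}$, such that
\begin{gather}
\alpha_g\rho=\rho\alpha_{-g},\qquad \rho^2(x)=sxs^*+\sum_g t_g\,\alpha_g\rho(x)\,t_g^*,\label{S1}\\
\alpha_h(s)=s,\qquad \alpha_h(t_g)=\epsilon_h(g)t_{g+2h},\label{S2}\\
\rho(s)=\frac1d s+\frac1{\sqrt d}\sum_g t_gt_g,\label{S3}\\
\alpha_g\rho(t_g)=\eta_gt_gss^*+\frac{\overline{\eta_g}}{\sqrt d}st_g^*+\sum_{h,k}A_g(h,k)t_{g+h}t_{g+h+k}t_{g+k}^*.\label{S4}
\end{gather}
A \emph{morphism} of systems is a unital $*$-homomorphism that preserves $s$ and the $t_g$ and intertwines $\alpha$ and $\rho$.
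\end{definition}

Call a system \emph{outer} if its algebra is a type III factor on which the $\alpha_g$ and $\alpha_g\rho$ are normal, irreducible and pairwise inequivalent. The standard form of $\cC$ in \cite{Izu18} is an outer system. Its subalgebra $\cO=C^*(s,t_g)\cong\cO_{n+1}$ is again a system. By \eqref{S1} and \eqref{basis}, the intertwiners between words in $\alpha_g,\rho$ lie in $\cO$ and are the same in all outer systems. This identifies the category generated by any outer system with $\cC$.

A unitary $x$ in a system \emph{has character} $\zeta\in\hat G$ if $\alpha_g(x)=\zeta(g)x$ for all $g$. In that case $\rho(x)$ has character $\overline\zeta$, and
\begin{equation}\label{eig}
\rho^2(x)s=sx,\qquad \rho^2(x)t_g=\overline{\zeta(g)}\,t_g\rho(x).
\end{equation}
By (F2), an outer system contains unitaries of every character.

\subsection{Extensions in standard form}\label{secstd}

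By an \emph{extension} we mean a $\Z_2$-graded unitary fusion category $\cD$ with even part $\cC$, which has an odd invertible object $\beta$ such that conjugation by $\beta$ is monoidally isomorphic to the identity on the subcategory of invertible objects of $\cC$. An \emph{equivalence} of extensions is a tensor equivalence that is the identity on $\cC$. We recall how to reach the concrete setting of \cite[Section 3]{GIS22}.

Take the objects of $\cD$ to be the words in the letters $\alpha_g,\rho,\beta$, with $\alpha_0$ the empty word; sums and subobjects can be added afterwards. There are three families of \emph{structural unitaries}
\[
\alpha_g\alpha_h\to\alpha_{g+h},\qquad \alpha_g\rho\alpha_g\to\rho,\qquad \alpha_g\beta\alpha_{-g}\to\beta .
\]
The first two are given by $1\in\cO$. The third comes from the monoidal isomorphism, and we take it to be $1$ when $\beta$ is an automorphism commuting with $\alpha$.

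Since the words form a free monoid, a tensor functor $F:\cD\to\End_0(M)$ can be made strict by sending each word to the product of the images of its letters. It can then be \emph{perturbed}: choose a unitary $Y_\tau\in M$ for each letter $\tau$, extend to words by $Y_{\tau\tau'}=Y_\tau F(\tau)(Y_{\tau'})$, and pass to the isomorphic strict functor
\begin{equation}\label{perturb}
\tau\mapsto\Ad Y_\tau\circ F(\tau),\qquad X\mapsto Y_{\tau'}F(X)Y_\tau^*\quad (X\in(\tau,\tau')).
\end{equation}
Call a strict, fully faithful $F$ \emph{standard} if it sends the structural unitaries to $1$. Standard functors exist by (F1) and (F2). Indeed, the first family maps to a $2$-cocycle, which we remove by perturbing the $\alpha_g$. The other two then map to $1$-cocycles, which we remove by perturbing $\rho$ and $\beta$ respectively.

Each of \eqref{S2}--\eqref{S4} is an equality of morphisms once structural unitaries are inserted. For example, $\alpha_h(s)=s$ says that $1_{\alpha_h}\otimes s=s\otimes1_{\alpha_h}$. The same is true of the identities for $u$ and $v$ in Lemma \ref{square} below. Hence \emph{standard functors preserve these identities}. In particular, every extension is generated by an outer system and an automorphism $\beta$ that commutes with $\alpha$.

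Write $[\beta\rho]=[\alpha_p\rho\beta]$ and $[\beta^2]=[\alpha_q]$, where brackets denote isomorphism classes. Conjugating $\rho$ by $\beta^2$ gives $2q=2p$, so $q=p+z$ with $z\in G_2$. Replacing $\beta$ by $\alpha_k\beta$ changes $(p,z)$ to $(p+2k,z)$. Thus $p+2G$ and $z$ are invariants of the extension, and it suffices to treat one pair $(p,z)$ at a time. We will not need to assume that $p\notin2G$.

\section{Classification of extensions}

Fix $p\in G$ and $z\in G_2$, and put $q=p+z$. Whenever a unitary $u$ is given, we write $U=u\rho(u)$.

\subsection{Structure constants and constraints}

The polynomial equations come from the following two lemmas. Each is an equivalence and will be used in both directions.

\begin{lemma}\label{twist}
Let $u$ be a unitary of character $\chi$ in a system, and let $a:G\to\T$. Put
\[
\rho'=\Ad u\circ\alpha_p\rho,\qquad s'=Us,\qquad t'_{g-p}=\overline{a(g)}\,Ut_gu^* .
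\]
Then $(\alpha,\rho',s',t')$ satisfies \eqref{S1}. It is a system, called the \emph{twisted system}, if and only if for all $g,h,k\in G$
\begin{gather}
\chi(g)=a(g)^2,\qquad \eta_g=\eta_{g-p},\label{E1}\\
a(g+2h)=a(g)\epsilon_h(g)\epsilon_h(g-p)\chi(h),\label{E2}\\
A_g(h,k)=a(g+h)a(g+k)\overline{a(g+h+k)a(g)}\,A_{g-p}(h,k).\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\rho'^2=\Ad U\circ\rho^2$ and $\alpha_{g-p}\rho'=\Ad u\circ\alpha_g\rho=\rho'\alpha_{p-g}$, which gives \eqref{S1}. Put $\hat t_g=Ut_gu^*=a(g)t'_{g-p}$. Since $\alpha$ fixes $U$, it fixes $s'$, and $\alpha_h(\hat t_g)=\overline{\chi(h)}\epsilon_h(g)\hat t_{g+2h}$. So \eqref{S2} is equivalent to \eqref{E2}.

Let $V=u\rho(U)=U\rho^2(u)$. By \eqref{eig}, $Vs=s'u$ and $Vt_g=\overline{\chi(g)}\,\hat t_gU$. Therefore
\begin{align*}
\rho'(s')&=V\rho(s)u^*=\frac1ds'+\frac1{\sqrt d}\sum_g\overline{\chi(g)}\,\hat t_g\hat t_g,\\
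\alpha_{g-p}\rho'(\hat t_g)&=\chi(g)\,V\alpha_g\rho(t_g)U^*\\
&=\eta_g\hat t_gs's'^*+\chi(g)\frac{\overline{\eta_g}}{\sqrt d}s'\hat t_g^{\,*}
+\sum_{h,k}\overline{\chi(h)}A_g(h,k)\hat t_{g+h}\hat t_{g+h+k}\hat t_{g+k}^{\,*}.
\end{align*}
Substitute $\hat t_g=a(g)t'_{g-p}$ and compare coefficients. The first formula is \eqref{S3} exactly when $\chi=a^2$. In that case $\overline{\chi(h)}=a(g)^2\overline{a(g+h)}{}^2$, and the second formula is \eqref{S4} exactly when $\eta_g=\eta_{g-p}$ and \eqref{E3} holds.
\end{proof}

Taking $h=-g$ and $h\in G_2$ in \eqref{E2}, we obtain two consequences of these equations:
\begin{equation}\label{cons}
a(g)a(-g)=\epsilon_{-g}(g)\epsilon_{-g}(g-p),\qquad \chi(k)=\epsilon_k(\pm p)\quad(k\in G_2).
\end{equation}

\begin{lemma}\label{square}
Let $u,v$ be unitaries of characters $\chi,\mu$ in a system. Let $a:G\to\T$ and $\xi,\nu\in\T$, and let $\beta$ be a unital endomorphism that commutes with $\alpha$ and satisfies
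\begin{gather}
\beta\rho=\Ad u\circ\alpha_p\rho\beta,\qquad \beta(s)=Us,\qquad \beta(t_{g-p})=\overline{a(g)}\,Ut_gu^*,\label{B1}\\
\beta(u)u=\xi v\rho(v)^*,\qquad \beta(v)=\nu v.\label{B2}
\end{gather}
Then the C$^*$-subalgebra on which $\beta^2$ agrees with $\Ad v\circ\alpha_q$ is invariant under $\rho$. It contains $s$, all $t_g$, $u$ and $v$ if and only if
\begin{equation}\label{E4}
\begin{gathered}
\xi^2=\chi(p),\qquad \mu(g)=\xi\,a(g)a(g-p)\epsilon_q(g-2p)\quad(g\in G),\\
\mu(p)=\chi(q),\qquad \nu^2=\mu(q).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\beta(u)u=\xi v\rho(v)^*$. Both $\theta=\beta^2$ and $\theta=\Ad v\circ\alpha_q$ satisfy $\theta\rho=\Ad c\circ\alpha_{2p}\rho\theta$, which proves the invariance. Next,
\[
\beta(U)U=\beta(u)\,u\,\alpha_p\rho(\beta(u))\,\rho(u)=\overline{\chi(p)}\,c\rho(c)=\overline{\chi(p)}\xi^2\,v\rho^2(v^*).
\]
Hence $\beta^2(s)=\overline{\chi(p)}\xi^2vsv^*$ by \eqref{eig}, and agreement on $s$ means $\xi^2=\chi(p)$. Assuming this, we have
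\begin{align*}
\beta^2(t_{g-2p})&=\overline{a(g)a(g-p)}\,v\rho^2(v^*)t_gc^*=\overline{\xi a(g)a(g-p)}\,\mu(g)\,vt_gv^*,\\
\beta^2(u)&=\beta(c)\beta(u)^*=\xi\mu(p)\,vu\rho(v)^*c^*=\mu(p)\,vuv^*,\\
\beta^2(v)&=\nu^2v.
\end{align*}
The values of $\Ad v\circ\alpha_q$ on the same elements are $\epsilon_q(g-2p)vt_gv^*$, $\chi(q)vuv^*$ and $\mu(q)v$.
\end{proof}

\begin{definition}
\emph{Extension data} for $(p,z)$ consist of $\chi,\mu\in\hat G$, $\xi,\nu\in\T$ and $a:G\to\T$ satisfying \eqref{E1}--\eqref{E3}, \eqref{E4}, $a(0)=1$ and $\mu^2=\chi^2$. An automorphism $\beta$ of the algebra of a system \emph{realizes} the data if there are unitaries $u,v$ for which the hypotheses of Lemma \ref{square} hold and $\beta^2=\Ad v\circ\alpha_q$.
\end{definition}

These are the equations of \cite[Theorem 3.1]{GIS22}, except that the list there also includes the first identity in \eqref{cons}. (The condition on $\eta$ is redundant too, by \eqref{E3} with $k=0$ and Izumi's relation $\sum_hA_g(h,0)=-\overline{\eta_g}/d$.) The formulas for $\beta(s)$, $\beta(t_g)$ and $\beta(u)$ appear there in the equivalent form
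\begin{equation}\label{rhouv}
\rho(u)=u^*\beta(s)s^*+\sum_ga(g)u^*\beta(t_{g-p})ut_g^*,\qquad \rho(v)=\xi u^*\beta(u)^*v .
\end{equation}

\begin{theorem}\label{constraints}
Let $M$ be an outer system, and let $\beta$ be an automorphism of the factor $M$ that commutes with $\alpha$ and satisfies $[\beta\rho]=[\alpha_p\rho\beta]$ and $[\beta^2]=[\alpha_q]$. Then $\beta$ realizes a unique set of extension data.
\end{theorem}

\begin{proof}
Choose unitaries $u,v$ with
\[
\rho':=\beta\rho\beta^{-1}=\Ad u\circ\alpha_p\rho,\qquad \beta^2=\Ad v\circ\alpha_q .
\]
They are unique up to scalars. The unitary $\alpha_g(u)$ also satisfies the first equation, and $\alpha_g(v)$ and $\beta(v)$ also satisfy the second. This defines $\chi$, $\mu$ and $\nu$.

The isometries $\beta(s)$ and $Us$ lie in $(\id,\rho'^2)$, while $\beta(t_{g-p})$ and $Ut_gu^*$ lie in $(\alpha_{g-p}\rho',\rho'^2)$. These spaces are one-dimensional. So we can rescale $u$, uniquely up to sign, to get $\beta(s)=Us$, and then \eqref{B1} holds for a unique $a$. Now $(\alpha,\rho',\beta(s),\beta(t))$ is a system, being the image of one under $\beta$. Lemma \ref{twist} gives \eqref{E1}--\eqref{E3}. In particular $a(0)=\pm1$, and exactly one choice of the sign of $u$ makes $a(0)=1$.

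The unitaries $\beta(u)u$ and $v\rho(v)^*$ lie in the one-dimensional space $(\alpha_{2p}\rho\beta^2,\beta^2\rho)$. This defines $\xi$, and comparing their characters gives $\chi^2=\mu^2$. Lemma \ref{square} gives \eqref{E4}. Rescaling $v$ changes none of the data.
\end{proof}

\subsection{Reconstruction}

We first show that unitaries with prescribed characters can be adjoined freely to the system $\cO$.

\begin{lemma}\label{free}
Let $(\zeta_i)$ be a family of characters, and let $\mathcal F$ be the free product of $\cO$ with the C$^*$-algebra of the free group on generators $x_i,y_i$. Then $\mathcal F$ is a system in which $x_i$ has character $\zeta_i$ and $\rho(x_i)=y_i$. Given unitaries $b_i$ of characters $\zeta_i$ in a system $B$, there is a unique morphism $\mathcal F\to B$ with $x_i\mapsto b_i$.
\end{lemma}

\begin{proof}
We omit the index $i$. Extend $\alpha$ and $\rho$ from $\cO$ by giving $x,y$ the characters $\zeta,\overline\zeta$ and setting
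\[
\rho(x)=y,\qquad \rho(y)=sxs^*+\sum_g\overline{\zeta(g)}\,t_gyt_g^* .
\]
By \eqref{S2}, the unitary $\rho(y)$ has character $\zeta$, so $\alpha_g\rho=\rho\alpha_{-g}$. The formula for $\rho^2$ in \eqref{S1} holds on $\cO$, and it holds on $x$ by definition. Both of its sides are $*$-homomorphisms, so it remains to show that $\rho^2(y)$ equals $Y=sys^*+\sum_g\zeta(g)t_g\rho(y)t_g^*$. We have
\[
Ys=sy,\qquad Yt_gs=\zeta(g)t_gsx,\qquad Yt_gt_{g+k}=\overline{\zeta(k)}\,t_gt_{g+k}y .
\]
Put $R_g=\alpha_g\rho(t_g)=\pm\rho(t_{-g})$. Applying these rules to each term of \eqref{S3} and \eqref{S4} gives
\[
Y\rho(s)=\rho(s)y,\qquad YR_g=\zeta(g)R_g\rho(y).
\]
Applying $\rho$ to $\rho(y)s=sx$ and $\rho(y)t_{-g}=\zeta(g)t_{-g}y$ shows that $\rho^2(y)$ satisfies the same equations. Since $\rho(s)$ and the $R_g$ form a Cuntz family, $\rho^2(y)=Y$.

Finally, the homomorphism that preserves $s,t_g$ and sends $x\mapsto b$, $y\mapsto\rho(b)$ is a morphism, by \eqref{S1}--\eqref{S4} in $B$. It is clearly the only one.
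\end{proof}

Fix extension data. Let $\cV$ be the free system on unitaries $u,v$ of characters $\chi,\mu$ and unitaries $w_m,w'_m$ of character $\zeta_m$, $m\ge1$, where every character occurs infinitely often among the $\zeta_m$. The $w_m$ and $w_m'$ serve to exclude unwanted intertwiners.

\begin{lemma}\label{beta}
There is an automorphism $\beta$ of $\cV$ that realizes the data and has $\beta(w_m)=w'_m$. Suppose that the data are also realized in a system $B$, and that $b_m\in B$ are unitaries of characters $\zeta_m$. Then there is a morphism $\pi:\cV\to B$ that preserves $u$ and $v$, sends $w_m$ to $b_m$, and satisfies $\pi\beta=\beta\pi$.
\end{lemma}

\begin{proof}
By Lemmas \ref{twist} and \ref{free}, there is a morphism $\beta$ from $\cV$ to its twisted system with
\[
u\mapsto\xi v\rho(v)^*u^*,\qquad v\mapsto\nu v,\qquad w_m\mapsto w'_m,\qquad w'_m\mapsto v\alpha_q(w_m)v^* .
\]
Here the image of $u$ has the correct character because $\mu^2=\chi^2$. The hypotheses of Lemma \ref{square} hold by construction, and $\beta^2$ agrees with $\Ad v\circ\alpha_q$ on $w_m$ and $w'_m$. By that lemma they agree everywhere. In particular $\beta$ is an automorphism.

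Define $\pi$ by Lemma \ref{free}, with $w'_m\mapsto\beta(b_m)$. Then $\pi\beta$ and $\beta\pi$ are morphisms from $\cV$ to the twisted system of $B$. They agree on $u,v,w_m,w'_m$, so they are equal.
\end{proof}

Let $S$ be the set of the $4n$ words $\alpha_g\rho^i\beta^j$ with $i,j\in\{0,1\}$.

\begin{lemma}\label{simple}
For $\sigma,\tau\in S$, we have $(\sigma,\tau)=\delta_{\sigma,\tau}\C$ in $\cV$.
\end{lemma}

\begin{proof}
The four unitaries $\rho^i\beta^j(w_m)$ are among the free generators of $\cV$, and $\alpha_g$ multiplies them by $\zeta_m((-1)^ig)$. Represent $\cV$ faithfully on a Hilbert space $H$. Let $\pi_m$ be a representation on $H$ obtained by changing only these four generators, to arbitrary unitaries. Whatever the choices, $\pi_m(x)\to x$ in norm for every $x\in\cV$.

Let $x\in(\sigma,\tau)$, and apply $\pi_m$ to $x\sigma(w_m)=\tau(w_m)x$. If $\sigma=\tau$, we can make $\pi_m(\sigma(w_m))$ any given unitary, so $x$ is a scalar. If $\sigma\ne\tau$, there is a scalar $\lambda\ne1$ such that we can arrange $\pi_m(\sigma(w_m))=1$ and $\pi_m(\tau(w_m))=\lambda$ for infinitely many $m$. Then $x=\lambda x$, so $x=0$.
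\end{proof}

\begin{theorem}\label{reconstruction}
Every set of extension data is realized by an extension of $\cC$, and this extension is unique up to equivalence.
\end{theorem}

\begin{proof}
Let $\cD$ be the category of words in $\alpha_g,\rho,\beta$, with their intertwiners in $\cV$. The relations for $\beta\rho$, $\beta^2$ and $\rho^2$, together with the commutation rules for $\alpha$, rewrite each word as
\[
\tau=\sum_iT_i\sigma_i(\cdot)T_i^* ,
\]
where $(T_i)$ is a Cuntz family and the $\sigma_i\in S$ have the same parity in $\beta$ as $\tau$. If $\tau$ does not involve $\beta$, then $T_i\in\cO$. By Lemma \ref{simple} and \eqref{basis}, $\cD$ is semisimple with simple objects $S$, and it is $\Z_2$-graded with even part $\cC$. It is rigid, because $\alpha_g$ and $\beta$ are invertible and $s^*\rho(s)=1/d$ makes $\rho$ self-dual. So $\cD$ is an extension, and a standard functor realizes the data in a factor.

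Now take any extension that realizes the data in an outer system $M$, and let $\pi:\cV\to M$ be given by Lemma \ref{beta}. The same rewriting in $M$ gives $\tau=\sum_i\pi(T_i)\sigma_i(\cdot)\pi(T_i)^*$. Thus $\pi$ maps the basis \eqref{basis} of $(\tau,\tau')$ in $\cV$ to the corresponding basis in $M$. Since $\pi$ intertwines all words, it is a strict tensor equivalence, and it is the identity on $\cC$.
\end{proof}

\subsection{Equivalence}

It remains to see how the data depend on the choice of $\beta$.

\begin{lemma}\label{change}
Let $\beta$ realize $(\chi,\mu,\xi,\nu,a)$ in an outer system. Let $w$ be a unitary of character $\zeta$, and let $k\in G_2$. Then $\beta'=\Ad w\circ\alpha_k\beta$ realizes
\begin{equation}\label{move}
\begin{gathered}
\chi'=\zeta^2\chi,\qquad \mu'=\zeta^2\mu,\qquad \xi'=\zeta(p)\chi(k)\xi,\qquad \nu'=\zeta(q)\mu(k)\nu,\\
a'(g)=\zeta(g)\epsilon_k(g-p)\epsilon_k(p)a(g).
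\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We may treat $k$ and $w$ separately. If $w=1$, take $u'=\chi(k)u$ and $v'=v$. Then $U'=U$, and $\beta'$ differs from $\beta$ on $s,t_{g-p},u,v$ by the factors $1,\epsilon_k(g-p),\chi(k),\mu(k)$. With \eqref{cons}, this gives \eqref{move} and $a'(0)=1$.

If $k=0$, take $u'=wu\rho(w)^*$ and $v'=w\beta(w)v$, which have characters $\zeta^2\chi$ and $\zeta^2\mu$. Then $U'=wU\rho^2(w^*)$, so \eqref{eig} gives
\[
U's=\beta'(s),\qquad U't_gu'^*=\zeta(g)a(g)\beta'(t_{g-p}).
\]
Thus $a'=\zeta a$, and the second equation of \eqref{E4} at $g=0$ gives $\xi'=\zeta(p)\xi$. Finally, $\beta'(v')=\nu w\beta(w)\beta^2(w)vw^*=\zeta(q)\nu v'$.
\end{proof}

\begin{theorem}\label{equivalence}
Two sets of extension data for $(p,z)$ give equivalent extensions if and only if they are related by \eqref{move} for some $\zeta\in\hat G$ and $k\in G_2$.
\end{theorem}

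\begin{proof}
Let $\cD$ and $\cD'$ be the two extensions, with $\cD$ realized in an outer system $M$. If \eqref{move} holds, Lemma \ref{change} shows that $\cD$ also realizes the second set of data. By Theorem \ref{reconstruction}, it is equivalent to $\cD'$.

Conversely, let $F:\cD'\to\cD\subset\End_0(M)$ be an equivalence of extensions. As in Section \ref{secstd}, we make $F$ strict, and then standard by perturbing only the letter $\beta$. It is still the identity on $\cC$. The image $\beta'$ of that letter therefore realizes the second set of data in the same system $M$. It is an odd invertible object of $\cD$, so $\beta'=\Ad w\circ\alpha_k\beta$ for some unitary $w$ and some $k\in G$. Since $\beta'$ commutes with $\alpha$, the unitary $w$ has a character. Since $\beta$ and $\beta'$ have the same $p$, we have $2k=0$. Now \eqref{move} follows from Lemma \ref{change} and the uniqueness in Theorem \ref{constraints}.
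\end{proof}

\section{The factor completion}\label{seccompletion}

We keep the notation $\cV$, $\beta$, $S$, $\cD$ from Theorem \ref{reconstruction}. Let $\cU\subset\cV$ be the free factor generated by $\cO,u,\rho(u),v,\rho(v)$. It is invariant under $\alpha$, $\rho$ and $\beta$.

Once $\cO$, $u$ and $v$ are represented, the first formula in \eqref{rhouv} is a bijection between Cuntz families $(\beta(s),\beta(t_g))$ and unitaries $\rho(u)$; this is the usual correspondence between unitaries and homomorphisms of a Cuntz algebra. The second formula is a bijection between unitaries $\beta(u)$ and unitaries $\rho(v)$. Hence
\[
\cU=\cO*\beta(\cO)*C^*(u,\beta(u),v)\cong\cO_{n+1}*\cO_{n+1}*C^*(\mathbb F_3),
\]
and in these generators $\alpha,\rho,\beta$ are the endomorphisms written down in \cite[Section 3.2]{GIS22}.

We first embed $\cV$ in a factor, and then perturb the embedding to make it dense.

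\begin{lemma}\label{absorb}
There is a hyperfinite type III$_1$ factor $P\supset\cV$ to which $\alpha,\rho,\beta$ extend, such that the intertwiner spaces between words are the same in $P$ as in $\cV$, and $v$ has pure point spectrum.
\end{lemma}

\begin{proof}
Represent $\cV$ faithfully on a separable Hilbert space $H$ so that $v$ and $\rho(v)$ have pure point spectrum. To do this, start with any faithful separable representation, replace these two free generators by unitaries of finite spectrum within distance $1/m$, and take the direct sum over $m$. By (F1), there is a strict, fully faithful tensor functor $F:\cD\to\End_0(M)$ with $M$ hyperfinite of type III$_1$. Put
\[
P=B(\ell^2S)\otimes B(H)\mathbin{\overline\otimes}M,\qquad \Phi(x)=\sum_{\sigma\in S}e_{\sigma\sigma}\otimes\sigma(x)\otimes1\quad(x\in\cV).
\]
Then $\Phi$ is injective. Each $\sigma(v)$ is a multiple of $v$ or $\rho(v)$, so $\Phi(v)$ has pure point spectrum.

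For $\sigma\in S$, choose a conjugate $\bar\sigma\in S$ and a standard solution $r_\sigma\in(\id,\bar\sigma\sigma)$, $\bar r_\sigma\in(\id,\sigma\bar\sigma)$ of the conjugate equations \cite{LR97}. For a word $\tau$, elements $\sigma,\sigma'\in S$ and $T\in(\sigma',\sigma\tau)$, put
\[
T^\vee=\sqrt{d(\sigma)/d(\sigma')}\;\bar\sigma(\bar r_{\sigma'}^*T^*)\,r_\sigma .
\]
By Frobenius reciprocity, $T\mapsto(T^\vee)^*$ is a unitary from $(\sigma',\sigma\tau)$ onto $(\bar\sigma,\tau\bar\sigma')$. Define
\[
W_\tau=\sum_{\sigma,\sigma'\in S}\sum_Te_{\sigma\sigma'}\otimes T\otimes F(T^\vee)\in P,
\]
where $T$ runs over an orthonormal basis of $(\sigma',\sigma\tau)$. This does not depend on the bases. For fixed $\sigma$ the $T$ form a Cuntz family, and for fixed $\sigma'$ the $(T^\vee)^*$ do. Hence $W_\tau$ is unitary.

The conjugate equations give $(TT')^\vee=T^\vee\tau(T'^\vee)$ for $T'\in(\sigma'',\sigma'\tau')$. The definition gives $(\sigma(X)T)^\vee=T^\vee X^*$ for $X\in(\tau,\tau')$. With $F$ acting in the last tensor factor, it follows that
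\[
W_{\tau\tau'}=W_\tau F(\tau)(W_{\tau'}),\qquad \Phi(X)W_\tau=W_{\tau'}F(X).
\]
Also $W_\tau\Phi(x)=\Phi(\tau(x))W_\tau$, because $T\in(\sigma',\sigma\tau)$. So the endomorphisms $\tau_P=\Ad W_\tau\circ F(\tau)$ of $P$ satisfy
\[
(\tau\tau')_P=\tau_P\tau'_P,\qquad (\tau_P,\tau'_P)=\Phi((\tau,\tau')),\qquad \tau_P\Phi=\Phi\tau .
\]
Identify $\cV$ with $\Phi(\cV)$.
\end{proof}

\begin{theorem}\label{completion}
There is a hyperfinite type III$_1$ factor $N$ containing $\cV$ as a weakly dense subalgebra, such that $\alpha,\rho,\beta$ extend to $N$ and generate $\cD$ as a full subcategory of $\End_0(N)$. Let $L$ be the kernel of the action of $G$ on $\cU$. Then the weak closure of $\cU$ is $N^L$, so $\cU$ is dense if $L=0$. If $L\ne0$, another copy of $\cU$ is dense in $N$.
\end{theorem}

\begin{proof}
Let $N=P\mathbin{\overline\otimes}B(\ell^2)$, with matrix units $e_{jl}$ for $j,l\ge0$, and let $\alpha,\rho,\beta$ act trivially on $B(\ell^2)$. This gives a standard functor $\cD\to\End_0(N)$. Let $E$ be the countable set of eigenvalues of $v$, and let $\mathbb K$ denote the compact operators on $\ell^2$. Choose
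\begin{itemize}
\item scalars $\lambda_j\in\T$ such that the sets $\lambda_j^2E$ are pairwise disjoint;
\item unitaries $x_0=1,x_1,x_2,\dots$ that generate $P^G$, with $\|x_j-1\|\to0$;
\item a unitary $b\in1+\mathbb K$ such that no entry of $be_{00}b^*$ is zero.
\end{itemize}
(For the $x_j$ take exponentials of small self-adjoint generators, and for $b$ take a suitable reflection.) Perturb the letters $\beta$ and $\rho$ by
\[
\Lambda=1\otimes\sum_j\lambda_je_{jj}\qquad\text{and}\qquad y=(1\otimes b)\sum_jx_j\otimes e_{jj}
\]
respectively. These unitaries are fixed by $\alpha$, so the perturbed functor is standard and realizes the same data. Lemma \ref{beta} gives $\pi:\cV\to N$ with $\pi(w_m)=w_m\otimes1$, which intertwines $\alpha,\rho,\beta$ with $\alpha$, $\Ad y\circ\rho$, $\Ad\Lambda\circ\beta$. By \eqref{perturb},
\[
\pi(s)=y\rho(y)s,\quad \pi(t_g)=y\rho(y)t_gy^*,\quad \pi(u)=\Lambda\beta(y)u\Lambda^*y^*,\quad \pi(v)=\Lambda^2v .
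\]

We first show that $\pi$ is injective. The ideal $J=P\otimes_{\min}\mathbb K$ of $P\otimes_{\min}B(\ell^2)$ is invariant under $\rho$ and $\beta$, and it contains $y-1$. Let $\gamma_j$ be the automorphism of $\cV$ that multiplies $v$ and $\rho(v)$ by $\lambda_j^2$ and fixes the other generators. Then $\pi(x)-\sum_j\gamma_j(x)\otimes e_{jj}$ lies in $J$ for every generator $x$, and hence for every $x\in\cV$. So the norm of the $(j,j)$ entry of $\pi(x)$ tends to $\|x\|$.

Next let $Q$ be the weak closure of $\pi(\cU)$. It contains $1\otimes e_{jj}$, the spectral projection of $\pi(v)$ for $\lambda_j^2E$. It is invariant under $\Ad y\circ\rho$, which sends $1\otimes e_{j0}$ to $x_j\otimes be_{j0}b^*$. Taking $j=0$ and cutting by the diagonal projections shows that $Q\supset1\otimes B(\ell^2)$. Taking general $j$ then shows that $x_j\otimes1\in Q$. Thus $Q\supset N^G$, and (F3) gives $Q=N^L$. Since $G$ acts faithfully on $\cV$, (F3) also shows that $\pi(\cV)$ is dense.

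For the last assertion, choose unitaries $x'_0=1,x'_1,\dots$ that generate $P$, with $\|x'_j-1\|\to0$. Redefine $\pi|_\cU$ on the free generator $u$ alone, sending it to $\sum_jux'_j\otimes e_{jj}$. This changes nothing modulo $J$, so the new map is injective. The closure of its range contains the spectral projections $1\otimes e_{jj}$ of $\pi(v)$ and $1\otimes be_{00}b^*$ of $\pi(\rho(v))$. So it contains $1\otimes B(\ell^2)$, and then all $x'_j\otimes1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
We have $L=0$ whenever $G$ acts faithfully on the Cuntz algebra. If $L\ne0$, the formulas on $\cU$ cannot realize an extension of $\cC$ on any completion of $\cU$, since they make $\alpha_k=\id$ for $k\in L$. This happens for the structure constants on $\Z_4\times\Z_2$ in \cite[Section 4.2]{GIS22}, with $p=(1,0)$ and $z=0$. In that case the invariant dense subalgebra carrying the explicit formulas is $\cV$.
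\end{remark}

\section{Degenerate categories}

Now let $\cC$ be generated by a system on a type III factor $M$ in which $\rho$ is irreducible but $K=\{k\in G:\alpha_k\text{ is inner}\}$ may be nonzero.

For $k\in K$, write $\alpha_k=\Ad c_k$. The unitary $c_k$ has some character $\zeta$. Since $\rho(c_k)\in(\rho,\alpha_{-k}\rho)=\C c_k^*$, we may rescale $c_k$ so that $\rho(c_k)=c_k^*$. Then \eqref{eig} gives $\alpha_k(t_g)=\overline{\zeta(g)}\,t_gc_k^{*2}$. Comparing with \eqref{S2}, first at $g=0$, we find
\begin{equation}\label{ck}
2k=0,\qquad c_k^2=1,\qquad \rho(c_k)=c_k,\qquad \alpha_g(c_k)=\epsilon_k(g)c_k .
\end{equation}

\begin{theorem}\label{degenerate}
Let $\cC$ be possibly degenerate.
\begin{enumerate}
\item For $\beta$ as in Theorem \ref{constraints} and a unitary $u\in(\alpha_p\rho\beta,\beta\rho)$, the conclusion of that theorem holds if and only if $\beta(t_{g-p})\in\C\,Ut_gu^*$ for all $g$.
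\item A set of extension data is realized by a $\Z_2$-graded extension of $\cC$ if and only if $\mu(k)=\epsilon_k(q)$ for all $k\in K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The condition is part of the conclusion, and the proof of Theorem \ref{constraints} used the outerness of $\alpha$ only to obtain it.

(2) In any realization $\beta(c_k)=\pm c_k$, because $\beta$ commutes with $\alpha_k$ and $c_k^2=1$. So
\[
c_k=\beta^2(c_k)=\epsilon_k(q)vc_kv^*=\epsilon_k(q)\overline{\mu(k)}c_k ,
\]
and the condition is necessary.

For the converse, note that the construction of $\cV$ and $\cD$ used only that $\cO$ is a system. So the data are realized in an outer system $N$ in which the words in $S$ are pairwise inequivalent. Form the twisted crossed product $\tilde N=\bigoplus_{k\in K}Nc_k$, where $c_k$ implements $\alpha_k$ and the $c_k$ multiply as they do in $M$. Since $\alpha_g,\rho,\beta$ commute with the action of $K$, they extend to $\tilde N$ by \eqref{ck} and $\beta(c_k)=c_k$. On $c_k$, the relations \eqref{S1} hold by \eqref{S2}, the relation for $\beta\rho$ holds by \eqref{cons}, and the relation for $\beta^2$ holds by the hypothesis. Thus $\tilde N$ is a system in which the data are realized.

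If $\sigma,\tau\in S$ and $\sum_kx_kc_k\in(\sigma,\tau)$, then $x_k\in(\alpha_k\sigma,\tau)$ in $N$. So in $\tilde N$ the space $(\sigma,\tau)$ is $\C c_k$ if $\tau=\alpha_k\sigma$ with $k\in K$, and is zero otherwise. In particular $\tilde N$ is a factor and the category is $\Z_2$-graded. For even $\sigma,\tau$, the spaces in $M$ are the same, by Frobenius reciprocity. Hence the natural homomorphism $\bigoplus_k\cO c_k\to M$ identifies the even part with $\cC$.
\end{proof}

\begin{remark}
Neither condition is automatic. Consider the Asaeda--Haagerup category $\mathcal{AH}_4$ of \cite[Section 4.2]{GIS22}. Here $G=\Z_4\times\Z_2$ and $K=\{0,k\}$, with $k=(0,1)$ and $\alpha_k=\id$. For $h=(2,0)$ we have $\epsilon_h(i,j)=(-1)^j$.

The hypotheses on $\beta$ in Theorem \ref{constraints} do not distinguish $p$ from $p+k$, but $\chi(h)=\epsilon_h(p)$ holds for exactly one of the two. For the other, the conclusion fails by \eqref{cons}. For the correct one, $U^*\beta(t_{g-p})u\in\C t_g+\C t_{g+k}$ has $\alpha_h$-eigenvalue $\epsilon_h(g)$. It is therefore a multiple of $t_g$, and the conclusion holds.

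Similarly, replacing $(z,\mu)$ by $(z+h,\mu\epsilon_h)$ and adjusting $\nu$ turns extension data into extension data, while changing the sign of $\mu(k)$. Exactly one of the two sets is realized by an extension of $\mathcal{AH}_4$.
\end{remark}

\end{document}
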